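\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dL}{\,d\mathcal{L}^2}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Stability of the linear and spiral stretch maps]{A short proof of the stability\\ of the linear and spiral stretch maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balogh, B\"or\"oczky, and Mester proved that, under suitable boundary conditions, a homeomorphism whose mean distortion is within a factor $1+\varepsilon$ of the minimum lies within $O(\sqrt\varepsilon)$ of the extremal linear or spiral stretch in $L^1$. We give a short proof with explicit constants. It consists of completing a square and integrating along two families of parallel lines, and it uses neither the Cauchy transform nor the regularity of the inverse mapping. The same argument gives their weak stability theorem for every strictly convex integrand, without Orlicz spaces.
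\end{abstract}

\maketitle

\section{Introduction and main results}

A stability theorem for a sharp inequality bounds the distance to the extremizers in terms of the deficit. Model results are due to Bianchi and Egnell \cite{BE} for the Sobolev inequality and to Fusco, Maggi, and Pratelli \cite{FMP} for the isoperimetric inequality. By the latter, a set whose perimeter is at most $1+\varepsilon$ times that of a ball of equal volume differs from such a ball by a set of relative measure $O(\sqrt\varepsilon)$. Balogh, B\"or\"oczky, and Mester \cite{BBM} obtained theorems of this kind for two extremal problems of quasiconformal theory. The aim of this note is to prove their theorems in a simpler way.

We begin with the two problems. An orientation-preserving planar homeomorphism $f\in W^{1,1}$ has \emph{finite distortion} if its Jacobian satisfies $J(z,f)\ge0$ a.e., and $Df=0$ a.e.\ on the set where $J(z,f)=0$. Writing $|\cdot|$ for the operator norm, its distortion is
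$$
K(z,f)=\frac{|Df(z)|^2}{J(z,f)}\quad\text{if }J(z,f)>0,\qquad K(z,f)=1\quad\text{otherwise}.
$$
Throughout, $\varphi:[1,\infty)\to[1,\infty)$ is increasing and strictly convex, with $\varphi(1)=1$.

The first problem goes back to Gr\"otzsch \cite{Gr}. Fix $k,\ell>0$ and $n\in\R$, and put $Q_1=[0,\ell]\times[0,1]\subset\CC$. The class $\mathcal F$ consists of the orientation-preserving homeomorphisms $f:Q_1\to f(Q_1)\subset\CC$ of class $W^{1,1}$ and of finite distortion such that
\begin{equation}\label{eq:bc}
f(0)=0,\qquad f(x+i)=f(x)+i,\qquad f(\ell+iy)=f(iy)+k\ell+in\ell
\end{equation}
for $x\in[0,\ell]$ and $y\in[0,1]$. It contains the linear stretch
$$f^*(x+iy)=kx+inx+iy,$$
whose distortion is a constant $K^*\geq 1$.

In the second problem we fix $0<q<1$, $k>0$ and $\theta\in[-\pi,\pi]$. The annulus $A_1=\{q\le|w|\le1\}$ is mapped onto $A_2=\{q^k\le|w|\le1\}$ by each of the spiral stretches
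$$
g_\tau(w)=w|w|^{k-1}\exp\Big(i\tau\,\frac{\log|w|}{\log q}\Big),\qquad\tau\in\R.
$$
The competitors have the boundary values of $g_\theta$, and the distortion is averaged with the weight $|w|^{-2}$. The extremality of spiral stretches was studied by Gutlyanskii and Martio \cite{GM} and by Balogh, F\"assler, and Platis \cite{BFP}. Feng, Hu, and Shen treated extremality and uniqueness in the class $W^{1,1}$ for both problems; see \cite[Section 1]{BBM} for an account of their work.

As in \cite{BBM}, $X\ll Y$ means $X\le CY$, where $C$ depends only on $k,\ell,n,\varphi$ in the first problem and only on $k,q,\varphi$ in the second. We measure the boundary error on the left side of $Q_1$ only, by
$$
b(f)=\int_0^1|f-f^*|(iy)\,dy .
$$
The first statement is \cite[Theorem 1.1]{BBM}, with an explicit constant and for all $\varepsilon>0$.

\begin{theorem}\label{thm:lin}
Assume that $\varphi''\ge c_0>0$ a.e. If $\varepsilon>0$ and $f\in\mathcal F$ satisfy
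\begin{equation}\label{eq:almost-lin}
\int_{Q_1}\varphi(K(z,f))\dL\le(1+\varepsilon)\int_{Q_1}\varphi(K(z,f^*))\dL,
\end{equation}
then
\begin{equation}\label{eq:main}
\int_{Q_1}|f-f^*|\dL\le4\ell K^*\left(b(f)+\ell\sqrt{\frac{2k\varphi(K^*)}{c_0}\,\varepsilon}\right).
\end{equation}
In particular, $\int_{\partial Q_1}|f-f^*|\,|dz|\ll\sqrt\varepsilon$ implies $\int_{Q_1}|f-f^*|\dL\ll\sqrt\varepsilon$. The exponent $1/2$ cannot be increased.
\end{theorem}

The second statement is \cite[Theorem 1.2]{BBM}.

\begin{theorem}\label{thm:spiral}
Assume that $\varphi''\ge c_0>0$ a.e. There is $\varepsilon_0>0$ with the following property. Let $g:A_1\to A_2$ be an orientation-preserving homeomorphism of class $W^{1,1}$ and of finite distortion, with $g=g_\theta$ on $\partial A_1$. If $0<\varepsilon<\varepsilon_0$ and
\begin{equation}\label{eq:almost-spiral}
\int_{A_1}\frac{\varphi(K(w,g))}{|w|^2}\dL\le(1+\varepsilon)\int_{A_1}\frac{\varphi(K(w,g_\theta))}{|w|^2}\dL,
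\end{equation}
then
\begin{equation}\label{eq:main-spiral}
\int_{A_1}|g-g_\tau|\dL\ll\sqrt\varepsilon,
\end{equation}
where $\tau=\theta$ if $|\theta|<\pi$, and $\tau$ is one of $\pm\pi$ if $|\theta|=\pi$. The exponent $1/2$ cannot be increased.
\end{theorem}

This covers every rotation of the inner circle. The statement in \cite{BBM} is printed with $0<\theta<2\pi$ and $\tau=\theta$, while its proof takes $\theta\in[-\pi,\pi]$. For $|\theta|\ge\pi$ the conclusion with $\tau=\theta$ is false unless the homotopy class is prescribed, and it is true if the class is prescribed; see Remark~\ref{rem:theta}.

The third statement contains \cite[Theorems 1.3, 4.1 and 4.2]{BBM}, with the same correction at $|\theta|=\pi$. Those results assume either a bound on the distortion or quadratic growth of $\varphi$. Neither is needed here.

\begin{theorem}\label{thm:weak}
Let $\varphi$ be merely increasing and strictly convex. In each of the two problems there is a function $\delta:(0,\infty)\to(0,\infty)$, depending only on $\varphi$ and the parameters of the problem, such that $\lim_{\varepsilon\to0^+}\delta(\varepsilon)=0$ and the following holds. Every $f\in\mathcal F$ with \eqref{eq:almost-lin} satisfies
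$$\int_{Q_1}|f-f^*|\dL\le4\ell K^*b(f)+\delta(\varepsilon),$$
and the implication in Theorem~\ref{thm:spiral} holds with $\int_{A_1}|g-g_\tau|\dL\le\delta(\varepsilon)$ in place of \eqref{eq:main-spiral}.
\end{theorem}

We know of two earlier approaches. The proof in \cite{BBM} analyses near equality in a chain of inequalities of Feng, Hu, and Shen. It estimates real parts, imaginary parts and moduli of the complex derivatives separately, in order to bound $\bar\partial(f\circ(f^*)^{-1})$ in $L^1$. The Cauchy--Pompeiu formula is then applied once for each problem, and strictly convex $\varphi$ are handled with Orlicz norms.

More recently, Ti Ren Huang and Bian Yao Kai \cite{HB} proved, for $K^*>1$, sharp estimates in every $L^p$ norm, including $p=\infty$. These go beyond the theorems above. Their proof for the class $\mathcal F$ \cite[Sections 2 and 3]{HB} builds on the inverse formulation of Astala, Iwaniec, Martin, and Onninen \cite{AIMO}: the excess of $\int(K+1/K)$ equals the Dirichlet energy of $f^{-1}-(f^*)^{-1}$. It uses the $W^{1,2}$ regularity of the inverse (see \cite{HK}), the Lusin property and the area formula for the inverse, the Poincar\'e and Sobolev inequalities, and a weighted Jacobian identity to return from $f^{-1}$ to $f$.

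We also work with $K+1/K$, and our identity \eqref{eq:square} is the pointwise counterpart of \cite[(2.4)]{HB}. The saving comes from never inverting $f$. Completing a square shows that $Df$ is close in $L^1$ to a variable scalar multiple of $Df^*$. We make no attempt to estimate the scalar. Whatever its value, $f$ carries a line to a curve that runs nearly parallel to the image of that line under $f^*$, and two families of lines suffice to locate a point. This is a quantitative form of the classical discussion of equality in the length--area method. Apart from basic real analysis and plane topology, the only result we quote is that the integral of the Jacobian of a Sobolev homeomorphism does not exceed the area of its image.

Section~\ref{sec:lin} contains the whole argument and proves Theorem~\ref{thm:lin}. Theorem~\ref{thm:spiral} follows in Section~\ref{sec:spiral} by taking logarithms, and Theorem~\ref{thm:weak} is deduced in Section~\ref{sec:weak}. In Section~\ref{sec:Lp} a third family of lines gives the $L^p$ estimates of \cite{BBM}.

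\section{Stability of the linear stretch map}\label{sec:lin}

Fix $f\in\mathcal F$, and abbreviate $K=K(\cdot,f)$ and $J=J(\cdot,f)$. We identify $\CC$ with $\R^2$ and set
$$
\av{v}=\frac1\ell\int_{Q_1}v\dL,\qquad T=Df^*=\begin{pmatrix}k&0\\ n&1\end{pmatrix},\qquad h(t)=t+\frac1t .
$$
For matrices let $M\cdot N=\operatorname{tr}(M^{\top}N)$ and $\|M\|^2=M\cdot M$. Where $J>0$, the singular values of $Df$ have product $J$ and ratio $K$. Where $J=0$, we have $Df=0$ a.e. Hence
\begin{equation}\label{eq:norms}
|Df|^2=KJ\quad\text{and}\quad\|Df\|^2=h(K)J\quad\text{a.e.}
\end{equation}
Likewise $|T|^2=kK^*$, $\|T\|^2=kh(K^*)$ and $|T|\,|T^{-1}|=K^*$.

By \eqref{eq:bc}, the difference $f-f^*$ extends to a continuous function on $\CC$ with periods $\ell$ and $i$. We extend $f$ accordingly. The extension is continuous and lies in $W^{1,1}_{\rm loc}(\CC)$, so it is locally absolutely continuous on almost every line of any given direction.

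All three theorems rest on the following estimate, in which $\varphi$ does not appear.

\begin{proposition}\label{prop:key}
If $K\in L^1(Q_1)$, then $\Delta:=\av{h(K)}-h(K^*)$ is nonnegative, and
$$
\av{|f-f^*|}\le4K^*\big(b(f)+\ell\sqrt{k\Delta}\,\big).
$$
\end{proposition}

The next two lemmas are known, and we include their proofs for completeness. The second is the extremality theorem of Feng, Hu, and Shen. A stronger form of the topological step in the first is proved, also by a degree count, in \cite[Lemma 3.3]{HB}.

\begin{lemma}\label{lem:means}
We have $\av{Df}=T$ and $\av J\le k$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:bc} by integrating $f_x$ along horizontal segments and $f_y$ along vertical ones.

An orientation-preserving homeomorphism $f\in W^{1,1}_{\rm loc}(\Omega)$ of a plane domain satisfies $\int_\Omega J\dL\le\mathcal L^2(f(\Omega))$; see \cite[Corollary 3.3.6]{AIM}. The lattice $L=\Z i+\Z(k\ell+in\ell)$ has covolume $k\ell$. So it suffices to show that the $L$-translates of $U=f(\operatorname{int}Q_1)$ are pairwise disjoint.

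The set $U$ is the inside of the positively oriented Jordan curve $f(\partial Q_1)$. The translates of this curve are closed, nowhere dense and locally finite. Thus, if two translates of $U$ meet, they share a point $w$ lying on none of these curves. Let $\Gamma$ be the boundary of $[-N\ell,N\ell]\times[-N,N]$, with $N$ a large integer. Adding the winding numbers of the images of the cell boundaries, each of which is $0$ or $1$, we see that $f(\Gamma)$ winds at least twice around $w$. But $f-f^*$ is bounded, so $|f-f^*|<|f^*-w|$ on $\Gamma$. Hence $f(\Gamma)$ winds around $w$ exactly once, as $f^*(\Gamma)$ does. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:extremal}
If $\psi:[1,\infty)\to\R$ is nondecreasing and convex, then $\av{\psi(K)}\ge\psi(K^*)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:means}, \eqref{eq:norms} and the Cauchy--Schwarz inequality,
$$kK^*=|T|^2\le\av{|Df|}^2=\big\langle\sqrt{KJ}\big\rangle^2\le k\av K .$$
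So $\av K\ge K^*$, and it remains to average $\psi(K)\ge\psi(K^*)+\psi'_+(K^*)(K-K^*)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\emph{Step 1: completing a square.} Put $E=Df-\frac Jk\,T$. Expanding $\|E\|^2$ and using \eqref{eq:norms}, we get
\begin{equation}\label{eq:square}
\|E\|^2=JR,\qquad\text{where}\quad R=h(K)-\frac2k\,Df\cdot T+\frac J{k^2}\,\|T\|^2 .
\end{equation}
Thus $R\ge0$ where $J>0$, while $R=2$ a.e.\ where $J=0$. By Lemma~\ref{lem:means},
$$\av R\le\av{h(K)}-\frac2k\|T\|^2+\frac1k\|T\|^2=\Delta.$$
Hence $\Delta\ge0$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:E}
\av{\|E\|}\le\sqrt{\av J\av R}\le\sqrt{k\Delta}.
\end{equation}

\emph{Step 2: integrating along lines.} Let $u=(u_1,u_2)=T^{-1}(f-f^*)$, so that
$$Du=\Big(\frac Jk-1\Big)I+T^{-1}E .$$
For $j\in\Z$ put $v_j=u_2-ju_1$, the scalar product of $u$ with $(-j,1)$. We differentiate $v_j$ in the direction $(1,j)$. These two vectors are orthogonal, so the multiple of $I$ contributes nothing, and
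\begin{equation}\label{eq:dir}
|(\partial_x+j\partial_y)v_j|\le(1+j^2)\,|T^{-1}|\,\|E\|\quad\text{a.e.}
\end{equation}
Consider the $1$-periodic function $m_j(y)=\max_{0\le x\le\ell}|v_j(x,y+jx)|$. For a.e.\ $y$,
$$
m_j(y)\le|v_j(0,y)|+\int_0^\ell|(\partial_x+j\partial_y)v_j|(x,y+jx)\,dx .
$$
We integrate this over $y\in[0,1]$. For the first term we use $|v_j|\le(1+j^2)|T^{-1}|\,|f-f^*|$. For the second we use periodicity in $y$, \eqref{eq:dir} and \eqref{eq:E}. Since $|v_j(x,y)|\le m_j(y-jx)$, we obtain
\begin{equation}\label{eq:mj}
\av{|v_j|}\le\int_0^1m_j(y)\,dy\le(1+j^2)\,|T^{-1}|\,\big(b(f)+\ell\sqrt{k\Delta}\,\big).
\end{equation}
Finally $u=(v_0-v_1,v_0)$, so $|f-f^*|\le|T|\,(2|v_0|+|v_1|)$. The claim follows from \eqref{eq:mj} with $j=0$ and $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Since $\varphi$ grows at least linearly, \eqref{eq:almost-lin} implies $K\in L^1(Q_1)$. The function
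$$\psi=\varphi-\frac{c_0}2\,h$$
is convex and nondecreasing on $[1,\infty)$. Indeed, $\varphi'_+$ is nonnegative and nondecreasing, with $\varphi'_+(t)-\varphi'_+(s)\ge\int_s^t\varphi''\ge c_0(t-s)$ for $s<t$, whereas $h'(1)=0$ and $h''\le2$. Lemma~\ref{lem:extremal} for this $\psi$, together with \eqref{eq:almost-lin}, gives
\begin{equation}\label{eq:Delta}
\frac{c_0}2\,\Delta\le\av{\varphi(K)}-\varphi(K^*)\le\varepsilon\varphi(K^*).
\end{equation}
Now \eqref{eq:main} follows from Proposition~\ref{prop:key}. Sharpness is shown by the example below.
\end{proof}

The construction is that of \cite[Example 2.2]{BBM}, where $n=0$ and $\varphi(t)=t^2$.

\begin{example}\label{ex:lin}
Let $K^*>1$, and let $\varphi$ be $C^2$ near $K^*$. For small $t>0$ the map
$$f^{(t)}(x+iy)=f^*(x+iy)+t\min\{x,\ell-x\}$$
belongs to $\mathcal F$ and satisfies \eqref{eq:almost-lin} with $\varepsilon=Ct^2$, where $C>0$ is independent of $t$. Moreover,
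$$\int_{\partial Q_1}|f^{(t)}-f^*|\,|dz|=\frac{\ell^2t}2\qquad\text{and}\qquad\int_{Q_1}|f^{(t)}-f^*|\dL=\frac{\ell^2t}4 .$$
\end{example}

\begin{proof}
For $t<k$ the map is a piecewise affine, orientation-preserving homeomorphism satisfying \eqref{eq:bc}. Let $\kappa(a)$ be the distortion of $x+iy\mapsto ax+inx+iy$. Since $h(\kappa(a))=(a^2+n^2+1)/a$ and $h'(K^*)>0$, the function $\kappa$ is smooth near $k$. Therefore
$$\big\langle\varphi(K(\cdot,f^{(t)}))\big\rangle=\tfrac12\varphi(\kappa(k+t))+\tfrac12\varphi(\kappa(k-t))=\varphi(K^*)+O(t^2).$$
The two integrals follow from $\int_0^\ell\min\{x,\ell-x\}\,dx=\ell^2/4$.
\end{proof}

\section{Stability of the spiral stretch map}\label{sec:spiral}

In logarithmic coordinates, the boundary values on an annulus give no control of $f-f^*$ on the horizontal sides of $Q_1$. Estimate \eqref{eq:main} needs none, so it applies directly.

Put $\ell=\frac1{2\pi}\log\frac1q$. The map $P(z)=e^{-2\pi z}$ is a covering of $A_1$ by the strip $S=[0,\ell]\times\R$. Let $f_\tau$ be the linear stretch with $n=-\tau/(2\pi\ell)$, and let $K_\tau$ be its distortion. Then
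$$g_\tau\circ P=P\circ f_\tau\qquad\text{and}\qquad h(K_\tau)=\frac1k\Big(k^2+1+\frac{\tau^2}{4\pi^2\ell^2}\Big).$$
In particular $K(\cdot,g_\tau)=K_\tau$, and $\varphi(K_\tau)$ is a strictly increasing function of $|\tau|$.

\begin{proof}[Proof of Theorem~\ref{thm:spiral}]
As $S$ is simply connected and $g(1)=1$, there is a continuous $f:S\to\CC$ with $P\circ f=g\circ P$ and $f(0)=0$. Two continuous lifts of one map on a connected set differ by a constant in $i\Z$. Applying this on the line $x=0$, on $S$, and on the line $x=\ell$, we find that
$$f(iy)=iy,\qquad f(z+i)=f(z)+i,\qquad f(\ell+iy)=f_\tau(\ell+iy)$$
for some $\tau\in\theta+2\pi\Z$. If $f(z)=f(z')$, then $z-z'\in i\Z$ because $g$ is injective, and so $z=z'$ by the second identity.

Locally $f=-\frac1{2\pi}\log(g\circ P)$, and both $|g|$ and $|P'|$ are bounded above and away from zero. Thus $f|_{Q_1}$ belongs to the class $\mathcal F$ with $f^*=f_\tau$. It has $b(f)=0$ and $K(z,f)=K(P(z),g)$ a.e. Since $|P'|=2\pi|P|$, the substitution $w=P(z)$ turns \eqref{eq:almost-spiral} into the second inequality in
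$$\varphi(K_\tau)\le\av{\varphi(K(\cdot,f))}\le(1+\varepsilon)\varphi(K_\theta).$$
The first is Lemma~\ref{lem:extremal}.

Every element of $\theta+2\pi\Z$ has modulus at least $|\theta|$. Let $\theta'$ be the least such modulus that exceeds $|\theta|$, and set $\varepsilon_0=\varphi(K_{\theta'})/\varphi(K_\theta)-1>0$. For $\varepsilon<\varepsilon_0$ the last display forces $|\tau|=|\theta|$. So $\tau$ is as in the statement, and $f$ satisfies \eqref{eq:almost-lin} with $K^*=K_\theta$.

The maps $f$ and $f_\tau$ send $S$ into the half-plane $\operatorname{Re}z\ge0$, where $|P'|\le2\pi$. Hence
\begin{equation}\label{eq:transfer}
|g-g_\tau|\circ P\le2\pi|f-f_\tau|,\qquad\int_{A_1}|g-g_\tau|\dL\le8\pi^3\int_{Q_1}|f-f_\tau|\dL .
\end{equation}
Up to this point the bound on $\varphi''$ has not been used. Theorem~\ref{thm:lin} now yields \eqref{eq:main-spiral}, and the constant is independent of $\theta$ because $K_\theta\le K_\pi$. Sharpness is shown in Example~\ref{ex:spiral}.
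\end{proof}

\begin{remark}\label{rem:theta}
Suppose that we allow $\theta\ge\pi$. Then $g_{\theta-2\pi}$ has the boundary values of $g_\theta$, and $K_{\theta-2\pi}\le K_\theta$. So it satisfies \eqref{eq:almost-spiral} for every $\varepsilon>0$, although it differs from $g_\theta$. The case $\theta\le-\pi$ is symmetric. Hence $|\theta|<\pi$ is exactly the range in which one can always take $\tau=\theta$. The two minimizing classes at a half turn are also noted in \cite{HB}.

On the other hand, the number $\tau$ in the proof is the increment of $\arg g$ along the segment from $1$ to $q$. If $g$ is homotopic to $g_\theta$ relative to $\partial A_1$, then $\tau=\theta$. For such $g$ the proof gives \eqref{eq:main-spiral} for every $\theta\in\R$ and every $\varepsilon>0$, with a constant that is uniform for bounded $\theta$.
\end{remark}

As in \cite[Example 3.1]{BBM}, sharpness is inherited from the rectangle.

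\begin{example}\label{ex:spiral}
Let $K_\theta>1$, and let $\varphi$ be $C^2$ near $K_\theta$. For small $t>0$ there is a quasiconformal map $g^{(t)}:A_1\to A_2$, equal to $g_\theta$ on $\partial A_1$, which satisfies \eqref{eq:almost-spiral} with $\varepsilon=Ct^2$ and $t\ll\int_{A_1}|g^{(t)}-g_\theta|\dL\ll t$.
\end{example}

\begin{proof}
Take $f^*=f_\theta$ in Example~\ref{ex:lin}. The formula for $f^{(t)}$ defines a bi-Lipschitz map of $S$ onto $[0,k\ell]\times\R$. It commutes with $z\mapsto z+i$ and equals $f_\theta$ on $\partial S$. So $g^{(t)}\circ P=P\circ f^{(t)}$ defines a map with the required boundary values and mean distortion. It remains to note that
$$|g^{(t)}-g_\theta|(P(z))=e^{-2\pi kx}\big(1-e^{-2\pi t\min\{x,\ell-x\}}\big)$$
is comparable to $t\min\{x,\ell-x\}$.
\end{proof}

\section{Weak stability for strictly convex $\varphi$}\label{sec:weak}

Uniform convexity entered only through \eqref{eq:Delta}. Without it, we only have to check that $\Delta$ tends to zero with $\varepsilon$.

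\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $f\in\mathcal F$ satisfy \eqref{eq:almost-lin}; as before, $K\in L^1(Q_1)$. The convex function
$$r(t)=\varphi(t)-\varphi(K^*)-\varphi'_+(K^*)(t-K^*)$$
vanishes at $K^*$ and is positive elsewhere. Since $\av K\ge K^*$, we have $\av{r(K)}\le\varepsilon\varphi(K^*)$. The quotient $r(t)/|t-K^*|$ increases as $t$ moves away from $K^*$ on either side. So for every $\eta>0$ there is $C_\eta>0$ such that
$$h(t)-h(K^*)\le|t-K^*|\le\eta+C_\eta\,r(t)\qquad\text{for all }t\ge1 .$$
Averaging with $t=K$ gives
$$\Delta\le\omega(\varepsilon):=\varepsilon+\inf_{\eta>0}\big(\eta+C_\eta\,\varphi(K^*)\,\varepsilon\big).$$
The function $\omega$ is positive and tends to $0$ as $\varepsilon\to0^+$. Proposition~\ref{prop:key} gives the first claim with $\delta=4\ell^2K^*\sqrt{k\omega}$. For the annulus, we follow the proof of Theorem~\ref{thm:spiral} up to \eqref{eq:transfer} and multiply this $\delta$ by $8\pi^3$.
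\end{proof}

\section{$L^p$ estimates and further remarks}\label{sec:Lp}

In \cite[Theorems 5.1 and 5.2]{BBM} the rate $\sqrt\varepsilon$ is extended to $L^p$ for $p<2$, under exact boundary values. A third family of lines gives these results together with the endpoint $p=2$. The device is that of the Gagliardo--Nirenberg proof of the Sobolev inequality, which was adapted to vector fields by Strauss \cite{St}; see also \cite{SVS}.

\begin{theorem}\label{thm:L2}
Under the assumptions of Theorems~\ref{thm:lin} and~\ref{thm:spiral}, respectively,
$$\|f-f^*\|_{L^2(Q_1)}\ll b(f)+\sqrt\varepsilon\qquad\text{and}\qquad\|g-g_\tau\|_{L^2(A_1)}\ll\sqrt\varepsilon .$$
\end{theorem}

\begin{proof}
We use the notation from the proof of Proposition~\ref{prop:key}, with $j,j'\in\{-1,0,1\}$. Any two of $v_{-1},v_0,v_1$ determine $u$, and $|u|\le3\max\{|v_j|,|v_{j'}|\}$ for $j\ne j'$. So at every point at least two of the three numbers $|v_j|$ are at least $|u|/3$. Consequently $|u|^2\le9\sum_{j<j'}|v_jv_{j'}|$. Since $j-j'$ is a nonzero integer, periodicity gives
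$$
\int_{Q_1}|v_jv_{j'}|\dL\le\int_0^1m_j(y)\int_0^\ell m_{j'}\big(y+(j-j')x\big)\,dx\,dy\le\lceil\ell\rceil\int_0^1m_j\int_0^1m_{j'} .
$$
The first estimate now follows from \eqref{eq:mj} and \eqref{eq:Delta}. The second follows from the first and the pointwise bound in \eqref{eq:transfer}.
\end{proof}

We end with two remarks.
\begin{enumerate}
\item[1.] If $f=f^*$ on $\partial Q_1$, then $f(Q_1)=f^*(Q_1)$, so $|f-f^*|\ll1$. Theorem~\ref{thm:L2} then gives $\|f-f^*\|_{L^p(Q_1)}\ll\varepsilon^{1/p}$ for $p\ge2$, and likewise on the annulus. This contains the rate $\varepsilon^{1/(2p)}$ of \cite[Theorems 5.3 and 5.4]{BBM}.
\item[2.] We do not reprove the finer results of \cite{HB} for $K^*>1$. These include the rate $\sqrt\varepsilon$ for $2<p<\infty$, the rate $\sqrt{\varepsilon\log(1/\varepsilon)}$ for $p=\infty$, and an $L^2$ estimate without strict convexity when $f=f^*$ on all of $\partial Q_1$. It would be interesting to know whether they also have proofs as short as the one above.
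\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Mathematical Series 48, Princeton University Press, 2009.

\bibitem{AIMO} K. Astala, T. Iwaniec, G. Martin, and J. Onninen, \emph{Extremal mappings of finite distortion}, Proc. London Math. Soc. (3) 91 (2005), 655--702.

\bibitem{BBM} Z. M. Balogh, K. J. B\"or\"oczky, and \'A. Mester, \emph{Quantitative stability of extremal quasiconformal mappings}, arXiv:2511.04164.

\bibitem{BFP} Z. M. Balogh, K. F\"assler, and I. D. Platis, \emph{Modulus of curve families and extremality of spiral-stretch maps}, J. Anal. Math. 113 (2011), 265--291.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{FMP} N. Fusco, F. Maggi, and A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. (2) 168 (2008), 941--980.

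\bibitem{Gr} H. Gr\"otzsch, \emph{\"Uber die Verzerrung bei schlichten nichtkonformen Abbildungen und \"uber eine damit zusammenh\"angende Erweiterung des Picardschen Satzes}, Ber. Verh. S\"achs. Akad. Wiss. Leipzig 80 (1928), 503--507.

\bibitem{GM} V. Gutlyanskii and O. Martio, \emph{Rotation estimates and spirals}, Conform. Geom. Dyn. 5 (2001), 6--20.

\bibitem{HK} S. Hencl and P. Koskela, \emph{Regularity of the inverse of a planar Sobolev homeomorphism}, Arch. Ration. Mech. Anal. 180 (2006), 75--95.

\bibitem{HB} Ti Ren Huang and Bian Yao Kai, \emph{Sharp quantitative stability for planar mean distortion energies}, arXiv:2612.16673.

\bibitem{SVS} D. Spector and J. Van Schaftingen, \emph{Optimal embeddings into Lorentz spaces for some vector differential operators via Gagliardo's lemma}, arXiv:1811.02691.

\bibitem{St} M. J. Strauss, \emph{Variations of Korn's and Sobolev's inequalities}, in: Partial differential equations, Proc. Sympos. Pure Math. 23, Amer. Math. Soc., 1973, 207--214.

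\end{thebibliography}

\end{document}
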